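\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\Delta}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}

\title[Termination for locally integrable foliations]{Termination of flips for locally integrable foliations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
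Let $(X,\F,\D)$ be a projective log canonical foliated triple of any dimension, with $X$ of klt type and $\D$ rational. Suppose that $\F$ is locally integrable, that is, it has a compatible system of local holomorphic first integrals. Its leaves may be Zariski dense. We show that every $(K_\F+\D)$-MMP contracting only curves contained in leaves terminates if $\F$ has rank at most three. For smooth foliations without boundary we obtain the same result in rank four. In any rank $r$, we reduce termination to the ascending chain condition for minimal log discrepancies in dimension at most $2r-3$, independently of the dimension of $X$.
\end{abstract}
\maketitle

\section{Introduction}

The minimal model program (MMP) simplifies a projective variety by a sequence of divisorial contractions and flips. For a foliation $\F$ on $X$, one uses the canonical divisor $K_\F$ in place of $K_X$ and contracts curves lying in the leaves. In both settings, two things have to be shown:
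\begin{itemize}
\item the steps exist, and
\item the process stops, however the steps are chosen.
\end{itemize}
This paper is about the second. Since a foliated step takes place inside the leaves, one expects the difficulty of termination to depend on the rank of $\F$ and not on the dimension of $X$.\\

We recall what is known. The program for foliated surfaces is due to McQuillan \cite{McQ} and Brunella \cite{Bru}. On threefolds, it was developed by Cascini and Spicer \cite{CS21,CS20}. For corank one foliations on threefolds, termination was proved by Spicer and Svaldi \cite{SS22} in the dlt case and by Chaudhuri and Mascharak \cite{CM} in the log canonical case. In higher dimension, Cascini and Spicer studied smooth corank one foliations \cite{CS26}, and J.~Liu proved that pseudoeffective log canonical foliated triples on potentially klt varieties have minimal models (see \cite[Section 1.1]{Tra}). Liu's proof uses a very general scaling divisor. For arbitrary sequences of flips of ordinary pairs, termination is known for fourfolds \cite{OAI}, for klt pairs with big boundary \cite{Has}, and for Gorenstein terminal varieties of dimension at most six \cite{Ji}. See \cite{Tra} for fivefolds, including a reference to work of Liu.

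The expectation above has been confirmed for algebraically integrable foliations: termination in rank $r$ follows from ordinary termination in dimension $r$, see \cite{CS25} and \cite[Proposition 6.2]{Tra}. That argument restricts the flips to the fibres of a morphism. It does not apply to a transcendental foliation, where infinitely many leaves could be affected and a single noncompact leaf could carry infinitely many flips.\\

We treat transcendental foliations which have first integrals locally in the analytic topology. We call them \emph{locally integrable} (Definition \ref{def:li}). The class contains all smooth foliations and is preserved by the MMP. Throughout, a step of a foliated MMP is required to contract only subvarieties contained in leaves (Definition \ref{def:step}). Our main result is the following.

\begin{theorem}\label{main}
Let $(X,\F,\D)$ be a projective log canonical foliated triple, where $X$ is of klt type and of any dimension, $\D$ is a $\Q$-divisor, and $\F$ is locally integrable of rank at most three. Then every $(K_\F+\D)$-MMP terminates.
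\end{theorem}

There is no positivity assumption, no $\Q$-factoriality assumption and no scaling. For smooth foliations we gain one in the rank.

\begin{theorem}\label{smooth}
Let $\F$ be a smooth foliation of rank at most four on a smooth projective variety of any dimension. Then every $K_\F$-MMP terminates.
\end{theorem}

To our knowledge, these are the first termination theorems for arbitrary programs of transcendental foliations of rank at least two that hold in all dimensions without a positivity assumption.

In higher rank, the problem becomes a local one in bounded dimension. We write $\mathrm{ACC}_d$ for the following case of Shokurov's conjecture: minimal log discrepancies of klt pairs of dimension at most $d$, with coefficients in a fixed finite set of rational numbers, satisfy the ascending chain condition.

\begin{theorem}\label{allranks}
Let $r\geq4$. If $\mathrm{ACC}_{2r-3}$ holds, then Theorem \ref{main} holds in rank $r$. If $\mathrm{ACC}_{2r-5}$ holds, then Theorem \ref{smooth} holds in rank $r$.
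\end{theorem}

The proofs never restrict the flips to a leaf. Instead, we show that first integrals force the ambient log discrepancies along each flipping fibre to be large. We then apply the following criterion, which does not involve a foliation; see Theorem \ref{pairs} for a more general version.

\begin{theorem}\label{pairsintro}
Let $(X_i,\D_i)$ be a sequence of flips of projective klt pairs of dimension $n$ with rational boundary, and let $X_i\to Z_i$ be the flipping contractions. Suppose that every divisor over $X_i$ whose centre on $Z_i$ is a closed point has log discrepancy at least $n-3$. Then the sequence is finite.
\end{theorem}

Shokurov \cite{Sho} showed that termination follows from the ACC and the lower semicontinuity of minimal log discrepancies. Semicontinuity has recently been proved by Landi \cite{Lan}. We run Shokurov's argument on cyclic covers, where log discrepancies have bounded denominators. In an interval of length one, this removes the need for the ACC (Proposition \ref{window}). The idea of combining a count of low discrepancies with ranks of cycle groups goes back to \cite{KMM}, and is used in codimension three in \cite{Ji}. In rank three we also use a theorem of Han and Liu \cite{HL}.\\

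These results fall short of termination for all log canonical foliations, even in rank two. Local integrability excludes, for example, saddle-nodes, so Theorem \ref{main} does not contain the threefold theorem of \cite{CM}. We also do not prove a cone theorem: that the contracted curves lie in leaves is part of our definition of a step.

\section{Preliminaries}

We work over $\C$ and follow \cite{KM}. Boundaries are rational unless stated otherwise. A normal variety $X$ is \emph{of klt type} if $(X,\Theta)$ is klt for some $\Theta\geq0$.

A \emph{valuation} means $v=e\ord_E$, where $E$ is a prime divisor over $X$ and $e$ is a positive integer. Its \emph{log discrepancy} with respect to a pair $(X,\D)$ is
\[A(v)=e\,\bigl(1+a(E,X,\D)\bigr).\]
For a nongeneric scheme point $\eta$ of a klt pair, $\mld_\eta$ is the minimum of $A$ on valuations with centre $\overline\eta$. We write $\dim\eta=\dim\overline\eta$.

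\begin{definition}
A \emph{foliated triple} $(X,\F,\D)$ consists of a normal variety $X$, a foliation $\F\subseteq T_X$ and a divisor $\D\geq0$ such that $K_\F+\D$ is $\Q$-Cartier. For a prime divisor $E$ over $X$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. The triple is \emph{log canonical} (lc) if $a(E,\F,\D)\geq-\epsilon(E)$ for all $E$.
\end{definition}

We always write $n=\dim X$, $r=\operatorname{rank}\F$ and $q=n-r$.

\begin{definition}\label{def:li}
The foliation $\F$ is \emph{locally integrable} if there are a reduced invariant algebraic divisor $G$ on $X$, possibly zero, and holomorphic maps
\[t=(t_1,\dots,t_q):U\to\C^q,\]
called \emph{charts}, whose domains form an open cover of $X^{\rm an}$. Each chart comes with a divisor $\Sigma=\{t_1\cdots t_k=0\}\subset\C^q$, $k\geq0$, and we require the following.
\begin{enumerate}
\item $t^{-1}(\Sigma)=G\cap U$ as sets.
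\item Outside an analytic subset of codimension at least two, the product of a local equation of $G$ with
\[\alpha=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}\wedge dt_{k+1}\wedge\dots\wedge dt_q\]
is a nowhere vanishing holomorphic form defining $\F$.
\item Near any point of their common domain, two charts satisfy $t'=h\circ t$, where $h$ is a germ of biholomorphism taking $\Sigma$ to $\Sigma'$.
\end{enumerate}
We regard any map that is locally of the form $h\circ t$, with $h$ as in (3), as a chart too. A subvariety is \emph{tangent} to $\F$ if all charts are locally constant on it.
\end{definition}

The divisor $G$ allows for leaves along which the first integrals ramify. For a smooth foliation on a smooth variety we take $G=0$ and use the usual submersions. A connected subvariety is then tangent exactly when it lies in a leaf. Such a foliation is lc \cite{AD}.

\begin{example}
Let $\mathcal G$ be a smooth foliation on a smooth projective variety $M$, and let $X\to M$ be a flat morphism with reduced fibres from a normal variety. The pullback of $\mathcal G$ is locally integrable with $G=0$. Its general leaf is Zariski dense if this holds for $\mathcal G$. The foliation induced by an equidimensional contraction onto a smooth variety, with reduced fibres outside a simple normal crossing divisor $\Sigma$, is also locally integrable. Here $G$ is the reduced preimage of $\Sigma$.
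\end{example}

\begin{definition}\label{def:step}
Let $(X,\F,\D)$ be projective and $\F$ locally integrable. A \emph{step of a $(K_\F+\D)$-MMP} is a diagram
\[X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+\ }X^+\]
of birational morphisms of normal projective varieties such that
\begin{enumerate}
\item $f$ is not an isomorphism, its fibres are tangent to $\F$, and $-(K_\F+\D)$ is $f$-ample;
\item $f^+$ is small (possibly an isomorphism), and the strict transform $K_{\F^+}+\D^+$ is $\Q$-Cartier and $f^+$-ample.
\end{enumerate}
\end{definition}

A \emph{flip} of a pair $(X,\D)$ is a diagram of the same shape in which $f$ and $f^+$ are small and not isomorphisms, and $-(K_X+\D)$ and $K_{X^+}+\D^+$ are ample over $Z$. We impose no condition on relative Picard numbers. The \emph{base} $B\subset Z$ of the flip is the locus where $K_Z+f_*\D$ is not $\Q$-Cartier. Thus $\Ex f=f^{-1}(B)$ and $\Ex f^+=(f^+)^{-1}(B)$. A valuation is \emph{moved} by the flip if its centre on $Z$ lies in $B$.

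The next two lemmas are standard, see \cite{KMM}.

\begin{lemma}\label{graph}
A flip strictly increases the log discrepancy of the valuations it moves, and does not change the others. Moreover
\[\codim\Ex f+\codim\Ex f^+\leq\codim B+1.\]
\end{lemma}

\begin{proof}
Let $p,p^+$ be the projections from the normalized graph, and put $H=p^*(K_X+\D)-(p^+)^*(K_{X^+}+\D^+)$. The divisor $-H$ is ample over $Z$. By the negativity lemma, $H$ is effective and its support is the whole preimage of $B$. This gives the first claim.

Let $D$ be a component of $H$ dominating a component of $B$ of maximal dimension. Then $D$ is finite over $p(D)\times_Bp^+(D)$. Hence $n-1\leq\dim p(D)+\dim p^+(D)-\dim B$.
\end{proof}

For a possibly reducible variety $W$, let $\rho_d(W)$ be the dimension of the span of the algebraic $d$-cycles in $H^{\rm BM}_{2d}(W,\Q)$.

\begin{lemma}\label{cycles}
Let $W$ be projective and let $V\subseteq W$ be closed. If $\dim V<d$, then $\rho_d(W\setminus V)=\rho_d(W)$. If $\dim V=d$, then $\rho_d(W\setminus V)<\rho_d(W)$.
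\end{lemma}

\begin{proof}
Restriction is surjective on the spans. By the localization sequence, its kernel is spanned by the classes of the $d$-dimensional components of $V$. These classes have positive degree, so they are nonzero.
\end{proof}

Finally, we state the two recent results that we use.

\begin{theorem}[Landi \cite{Lan}]\label{lsc}
On a klt pair, the function $x\mapsto\mld_x$ on closed points is lower semicontinuous.
\end{theorem}

By \cite{Amb}, we have $\mld_x=\mld_\eta+\dim\eta$ for a general closed point $x\in\overline\eta$. Since $\mld_x=n$ at a general point of $X$, Theorem \ref{lsc} also gives $\mld_\eta\leq\codim\eta$.

A klt pair is \emph{exceptionally non-canonical} if exactly one exceptional divisor over it has log discrepancy at most $1$, and this log discrepancy is less than $1$.

\begin{theorem}[Han--Liu \cite{HL}]\label{enc}
Fix a finite set $I\subset[0,1]$ of real numbers. As $(Y,\Gamma)$ ranges over the exceptionally non-canonical threefold pairs with coefficients in $I$, the log discrepancy of this distinguished divisor satisfies the ACC.
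\end{theorem}

\section{Valuations moved by a sequence of flips}

Let $(X,\D)$ be klt, and let $m$ be a positive integer such that $m\D$ is integral. We do not assume that $m(K_X+\D)$ is Cartier. Define
\[\mld^m_\eta=\min\{A(v): v\text{ has centre }\overline\eta\text{ and }mA(v)\in\Z\}.\]

\begin{lemma}\label{cover}
The function $x\mapsto\mld^m_x$ on closed points is lower semicontinuous. We have $\mld^m_x=\mld^m_\eta+\dim\eta$ for a general closed point $x\in\overline\eta$, and $\mld^m_\eta\leq\codim\eta$.
\end{lemma}

\begin{proof}
The statements are local. Put $D=m(K_X+\D)$, and assume that $kD$ is the divisor of a rational function $\varphi$. Let $\sigma:Y\to X$ be the $\mu_k$-cover obtained by taking a $k$-th root of $\varphi$. It is \'etale in codimension one, the pair $(Y,\sigma^*\D)$ is klt, and $\sigma^*D$ is Cartier. It suffices to show that $\mld^m_\eta=\mld_{\eta'}(Y,\sigma^*\D)$ for every $\eta'$ over $\eta$. The right hand side does not depend on $\eta'$, as $\sigma$ is Galois.

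Let $E'$ be a divisor over $Y$ lying over $E$, with ramification index $e'$. Its log discrepancy is $e'A(\ord_E)$, and this lies in $\frac1m\Z$. So $\mld^m_\eta\leq\mld_{\eta'}$.

For the reverse inequality, note that $\frac1k\ord_E\varphi\equiv-mA(\ord_E)$ modulo $\Z$. Hence $e'$ is the denominator of $mA(\ord_E)$. If $v=e\ord_E$ satisfies $mA(v)\in\Z$, then $e'$ divides $e$, so the log discrepancy of $E'$ is at most $A(v)$.
\end{proof}

In the rest of this section and in the next one, we consider an infinite sequence of flips of projective lc pairs
\begin{equation}\label{seq}
\phi_i:(X_i,\D_i)\dashrightarrow(X_{i+1},\D_{i+1}),\qquad X_i\xrightarrow{\ f_i\ }Z_i\xleftarrow{\ f_i^+\ }X_{i+1},\qquad i\geq0,
\end{equation}
such that \emph{$\Ex f_i$ is contained in the klt locus $U_i$ of $(X_i,\D_i)$}. Then $\Ex f_i^+\subseteq U_{i+1}$, and $\phi_i$ identifies $U_i\setminus\Ex f_i$ with $U_{i+1}\setminus\Ex f_i^+$. We write $A_i$ for the log discrepancy on $(X_i,\D_i)$ and $B_i$ for the base of $\phi_i$.

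The following is Shokurov's argument \cite{Sho}, applied to $\mld^m$.

\begin{lemma}\label{level}
Suppose that $m\D_0$ is integral, and let $\lambda>0$. Assume that, for all large $i$, we have $\mld^m_\eta\geq\lambda$ for every $\eta\in\Ex f_i$, and $\mld^m_\eta>\lambda$ for every $\eta\in\Ex f_i^+$. Then, for all large $i$, we have $\mld^m_\eta>\lambda$ for every $\eta\in\Ex f_i$.
\end{lemma}

\begin{proof}
Otherwise there is $d$ such that, for infinitely many $i$, some $\eta_i\in\Ex f_i$ of dimension $d$ has $\mld^m_{\eta_i}=\lambda$. By Lemma \ref{cover}, the closed points $x\in U_i$ with $\mld^m_x\leq\lambda+d$ form a closed subset of $U_i$. Let $W_i$ be its closure in $X_i$. Then $\phi_i$ induces an isomorphism
\[W_i\setminus\Ex f_i\cong W_{i+1}\setminus\Ex f_i^+.\]
A nongeneric point $\xi\in U_i$ lies in $W_i$ if and only if $\mld^m_\xi+\dim\xi\leq\lambda+d$. So, for large $i$,
\[\dim(W_i\cap\Ex f_i)\leq d,\qquad\dim(W_{i+1}\cap\Ex f_i^+)<d.\]
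The first inequality is an equality whenever $\eta_i$ exists. By Lemma \ref{cycles}, the nonnegative integers $\rho_d(W_i)$ are eventually nonincreasing and drop infinitely often. This is a contradiction.
\end{proof}

\begin{proposition}\label{window}
Let $\ell$ be a positive integer. Assume that, for all large $i$, every valuation moved by $\phi_i$ satisfies $A_i(v)\geq\ell-1$. Then, after discarding finitely many flips and renumbering, the following hold.
\begin{enumerate}
\item Only finitely many valuations with $A_0(v)\leq\ell$ are moved by some $\phi_i$.
\item $\Ex f_i$ and $\Ex f_i^+$ have codimension greater than $\ell$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: We may assume that $A_i(v)>\ell-1$ for every $i$ and every $v$ moved by $\phi_i$.}

If $\ell=1$, this holds because $\Ex f_i\subseteq U_i$. If $\ell>1$, apply Lemma \ref{level} with $\lambda=\ell-1$ and any $m$ such that $m\D_0$ is integral. Its hypothesis on $\Ex f_i^+$ follows from Lemma \ref{graph}.\\

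\emph{Step 2: Each $\phi_i$ moves only finitely many valuations with $A_i(v)\leq\ell$.}

Take a log resolution $W\to U_i$ and a reduced simple normal crossing divisor $T=\sum T_j$ containing the exceptional locus and the transform of $\D_i$. Choose them so that the preimage of $\Ex f_i$ is a union of components of $T$. For $v$ moved by $\phi_i$,
\[A_i(v)=A_{W,T}(v)+\sum_jv(T_j)\,A_i(\ord_{T_j}).\]
Here $A_{W,T}(v)$ and the $v(T_j)$ are nonnegative integers, and $A_i(\ord_{T_j})>0$. Some $T_j$ over $\Ex f_i$ has $v(T_j)\geq1$, and it contributes more than $\ell-1$ by Step 1. So $A_i(v)\leq\ell$ forces $A_{W,T}(v)=0$. Thus $v$ is monomial at the generic point of a stratum of $T$, with bounded integer weights. There are finitely many such valuations.\\

\emph{Step 3: Induction on the initial log discrepancy.}

Choose $m$ such that $m\D_0$ is integral and $m(K_{X_0}+\D_0)$ is Cartier. Then $A_0$ takes values in $\frac1m\Z$. For $\lambda\in\frac1m\Z$, let $P_\lambda$ be the set of valuations with $A_0(v)\leq\lambda$ that are moved by some flip. If $\phi_j$ is the first flip to move $v$, then $A_j(v)=A_0(v)$. So $P_{\ell-1}$ is empty by Step 1.

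Let $\ell-1<\lambda\leq\ell$, and suppose that $P_{\lambda-1/m}$ is finite. Consider the pairs $(i,v)$ such that $v$ is moved by $\phi_i$ and
\[A_i(v)\in\tfrac1m\Z\cap(0,\lambda)\qquad\text{or}\qquad A_{i+1}(v)\in\tfrac1m\Z\cap(0,\lambda].\]
In both cases $A_0(v)\leq A_i(v)<\lambda$, so $v\in P_{\lambda-1/m}$. The log discrepancy of $v$ increases strictly each time $v$ is moved, and there are only finitely many values in question. Hence each $v$ occurs in finitely many such pairs, and there are finitely many pairs altogether.

This says that the hypothesis of Lemma \ref{level} holds. Consequently, for all large $i$,
\begin{equation}\label{above}
\mld^m_\eta>\lambda\quad\text{for every }\eta\in\Ex f_i\text{ and every }\eta\in\Ex f_i^+.
\end{equation}
In particular, a valuation in $P_\lambda$ with $A_0(v)=\lambda$ is first moved by one of finitely many flips. By Step 2, $P_\lambda$ is finite.

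By induction $P_\ell$ is finite, which proves (1). Assertion (2) follows from \eqref{above} for $\lambda=\ell$ and the bound $\mld^m_\eta\leq\codim\eta$.
\end{proof}

\section{A termination criterion for pairs}

We first extract from Theorem \ref{enc} the statement that we need. A reduction of this kind is also used in \cite{HL}.

\begin{lemma}\label{threefolds}
Fix finite sets $I\subset[0,1)$ and $J\subset(0,1]$ of real numbers. There is $\delta>0$ with the following property. Let $(H,\Theta)$ be a quasi-projective klt threefold with coefficients in $I$, and let $E_1,\dots,E_s$ be the exceptional divisors over it with log discrepancy $a_k\leq1$. If there are $\beta_k\in J$ with $0\leq\beta_k-a_k<\delta$ for all $k$, then $a_k=\beta_k$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that $a_k\neq\beta_k$ for some $k$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial crepant model $(Y,\Theta_Y)\to(H,\Theta)$ extracting exactly the $E_k$. Put
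\[N=\sum_k(\beta_k-a_k)E_k,\qquad\Gamma=\Theta_Y-N.\]
Then $N$ is effective, exceptional and nonzero. The divisor $\Gamma$ is effective, with coefficients in the finite set $I\cup(1-J)$.

For small $c>0$, run a $(K_Y+\Theta_Y+cN)$-MMP with scaling over $H$. It terminates by \cite{BCHM}, and its steps are $N$-negative and $(K_Y+\Theta_Y)$-trivial. By the negativity lemma, it contracts $N$. Let $Y'\to Y''$ be its first divisorial contraction. The contracted divisor is the transform of some $E_k$. Let $\Gamma'$ and $\Gamma''$ be the transforms of $\Gamma$.

The divisor $K_{Y'}+\Gamma'$ is ample over $Y''$, so the log discrepancy $a''$ of $E_k$ for $(Y'',\Gamma'')$ is less than $\beta_k$. Since $\Gamma''$ is at most the crepant boundary, all log discrepancies of $(Y'',\Gamma'')$ are at least those of $(H,\Theta)$. Every other exceptional divisor over $Y''$ is exceptional over $Y$, so it has log discrepancy greater than $1$. Thus $(Y'',\Gamma'')$ is exceptionally non-canonical, and
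\[\beta_k-\delta<a_k\leq a''<\beta_k.\]
By Theorem \ref{enc}, this is impossible if $\delta$ is small enough in terms of $I$ and $J$.
\end{proof}

\begin{theorem}\label{pairs}
Let $r$ be an integer. Assume that $r\leq3$ or that $\mathrm{ACC}_{2r-3}$ holds. Then there is no infinite sequence \eqref{seq} in dimension $n$ with the following property: every valuation whose centre on $Z_i$ is a closed point of $B_i$ satisfies $A_i(v)\geq n-r$.
\end{theorem}

\begin{proof}
Suppose that such a sequence exists.\\

\emph{Step 1: If $E$ is moved by $\phi_i$ and has centre $C$ on $Z_i$, then}
\begin{equation}\label{codim}
A_i(\ord_E)\geq\codim C-r.
\end{equation}

This is the hypothesis when $C$ is a point. Otherwise, realize $E$ on a log resolution and blow up a component of a general fibre of $E\to C$. The resulting divisor lies over a closed point of $B_i$ and has log discrepancy $A_i(\ord_E)+\dim C$. This number is at least $n-r$.\\

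\emph{Step 2: The smallest log discrepancies occur in bounded codimension.}

Let $a_i$ be the minimum of $A_i$ on the valuations moved by $\phi_i$. Let $F_i$ be a divisor attaining it, with centre $C_i$ on $Z_i$. We have $0<a_i\leq n$. Let $\ell$ be the smallest integer such that $a_i<\ell$ for infinitely many $i$. Then $\ell\geq1$, and $a_i\geq\ell-1$ for all large $i$. So we may assume that the conclusions of Proposition \ref{window} hold.

By Proposition \ref{window}(2) and Lemma \ref{graph}, $\codim B_i\geq2\ell+1$. When $a_i<\ell$, inequality \eqref{codim} gives
\[2\ell+1\leq\codim B_i\leq\codim C_i\leq\ell+r-1.\]
Therefore
\[\ell\leq r-2\qquad\text{and}\qquad\codim C_i\leq2r-3.\]
If $r\leq2$, this is already a contradiction.

By Proposition \ref{window}(1), there is a divisor $F$ such that $F_i=F$ and $a_i<\ell$ for all $i$ in an infinite set $\Lambda$. The numbers $a_i=A_i(\ord_F)$, $i\in\Lambda$, increase strictly. Each of them is the minimal log discrepancy of $(X_i,\D_i)$ at the generic point of the centre of $F$, and that centre has codimension at most $2r-3$. After cutting by general hyperplanes, we obtain a counterexample to $\mathrm{ACC}_{2r-3}$.\\

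\emph{Step 3: The case $r=3$.}

Now $\ell=1$. The exceptional divisors over $U_i$ with log discrepancy at most $1$ form a finite set, which decreases with $i$. We may assume that it is a fixed set $\{E_1,\dots,E_s\}$. It contains $F$. Put $\beta_k=\lim_iA_i(\ord_{E_k})\leq1$.

For $i\in\Lambda$, let $H_i\subseteq U_i$ be the intersection of $n-3$ general very ample divisors of $X_i$ with $U_i$. Then $(H_i,\D_i|_{H_i})$ is a klt threefold. The terminal model of $(U_i,\D_i)$ extracting the $E_k$ restricts to a terminal pair over $H_i$. So every exceptional divisor over $H_i$ with log discrepancy at most $1$ is a component of the restriction of some $E_k$, and has log discrepancy $A_i(\ord_{E_k})$.

The centre of $F$ on $X_i$ is a projective subvariety of $U_i$ of codimension at most three, so it meets $H_i$. Hence $F$ contributes such a divisor, and $A_i(\ord_F)$ is strictly less than its limit. For large $i\in\Lambda$, this contradicts Lemma \ref{threefolds} with $J=\{\beta_1,\dots,\beta_s\}$.
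\end{proof}

Theorem \ref{pairsintro} is the klt case with $r=3$.

\section{Local first integrals along the MMP}

In this section, $(X,\F,\D)$ is a projective lc foliated triple, $X$ is of klt type, and $\F$ is locally integrable with divisor $G$. We put
\[L=K_X+G-K_\F.\]
By Definition \ref{def:li}(2), the reflexive sheaf $\mathcal O_X(L)$ is generated on each chart by $\alpha$, so $L$ is Cartier. Its transition functions are logarithmic Jacobians of the maps $h$. They are holomorphic functions of the charts, and are therefore locally constant on tangent subvarieties. Hence
\begin{equation}\label{trivial}
L\cdot C=0\quad\text{for every tangent curve }C.
\end{equation}
We write $A$ for the log discrepancy of the pair $(X,G+\D)$.

\begin{lemma}\label{estimate}
The pair $(X,G+\D)$ is lc. More precisely, let $E$ be a prime divisor on a resolution $\pi:W\to X$. Suppose that, near a general point of $E$,
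\[\pi^*\alpha=c\,\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_j}{g_j}\wedge du_{j+1}\wedge\dots\wedge du_q,\]
where $c$ is holomorphic, the $g_a$ are meromorphic with no zeros or poles outside $E$, and the $u_a$ are holomorphic and constant along $E$. Then $A(\ord_E)\geq q-j$.
\end{lemma}

\begin{proof}
Work near a general point of $E$, with local equation $e$. For any $E$, we can write $\pi^*\alpha=e^R\beta$, where $R\geq0$ and $\beta$ is a nowhere vanishing section of $\Omega^q_W(\log E)$. Under the stated hypothesis, each $du_a$ lies in $e\,\Omega^1_W(\log E)$, so $R\geq q-j$.

If $\beta$ has nonzero residue, then $e\beta$ is a nowhere vanishing holomorphic form defining the pulled back foliation, and $de\wedge e\beta$ vanishes along $E$. In this case $E$ is invariant. If the residue is zero, then $\beta$ is holomorphic and $de\wedge\beta$ does not vanish along $E$. In this case $E$ is not invariant.

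So $\pi^*\alpha$, as an ordinary form, has order $R-1+\epsilon(E)$ along $E$. This order is $a(E,X,G+\D)-a(E,\F,\D)$. Therefore
\[A(\ord_E)=a(E,\F,\D)+\epsilon(E)+R\geq R.\qedhere\]
\end{proof}

\begin{proposition}\label{descent}
Let $X\xrightarrow fZ\xleftarrow{f^+}X^+$ be a step of a $(K_\F+\D)$-MMP.
\begin{enumerate}
\item The foliations induced on $Z$ and $X^+$ are locally integrable, with the transforms of $G$ as their divisors. The charts of $Z$ pull back to charts of $X$ and of $X^+$.
\item $-(K_X+G+\D)$ is $f$-ample, and $K_{X^+}+G^++\D^+$ is $f^+$-ample.
\item $X^+$ is of klt type and $(X^+,\F^+,\D^+)$ is lc.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{trivial}, $-(K_X+G+\D)$ is $f$-ample. Take a convex combination of $G+\D$ with a klt boundary, giving the latter a small weight, and add a general relatively ample divisor. This produces a klt pair on $X$ that is crepant to a pair on $Z$. So $Z$ is of klt type, and so is its small modification $X^+$.

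Fix $z\in Z$ and put $Y=f^{-1}(z)$. By Takayama's theorem \cite{Tak}, the preimage of a small contractible neighbourhood $V$ of $z$ in a resolution of $Z$ is simply connected. Choose the resolution to dominate $X$. The fundamental group of this preimage surjects onto that of $f^{-1}(V)$. For suitable $V$, the space $f^{-1}(V)$ deformation retracts onto $Y$. Hence $Y$ is simply connected.

Let $\mathcal T$ be the space of germs of charts at points $y\in Y$ that send $y$ to $0$. We claim that $\mathcal T\to Y$ is a covering. Let $t$ be a chart, and let $Y'$ be a connected open subset of $Y$ in its domain. Since $Y$ is tangent, $t$ has a constant value $c$ on $Y'$. Each element of $\mathcal T$ over $Y'$ is a germ of $h\circ t$, where $h$ is a germ at $c$. The germ $h$ is unique, because $t$ is a submersion on a dense open set. So over $Y'$ the space $\mathcal T$ is the product of $Y'$ with the discrete set of admissible germs $h$. This proves the claim.

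As $Y$ is connected and simply connected, the covering has a section. It extends to a chart on a neighbourhood of the compact set $Y$. Since $f_*\mathcal O_X=\mathcal O_Z$, this chart is the pullback of a holomorphic map defined near $z$.

These maps are charts on $Z$. Indeed, conditions (1) and (2) of Definition \ref{def:li} pass to $Z$, because $f$ is surjective and is an isomorphism over the complement of a set of codimension at least two. Condition (3) can be checked near a point of the fibre and then follows from the identity theorem. Since $f^+$ is small, the pullbacks to $X^+$ are charts as well. This proves (1).

It follows that $K_{X^+}+G^+-K_{\F^+}$ is the pullback of a Cartier divisor on $Z$, which completes the proof of (2). Finally, foliated discrepancies do not decrease under the step, by the negativity lemma. This gives (3).
\end{proof}

\section{Termination}

We use the following part of the proof of special termination. It rests on Shokurov's difficulty and does not assume any MMP in lower dimension. See \cite[proof of Theorem 4.2.1]{Fuj}.

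\begin{lemma}\label{special}
Let $(Y_i,\Gamma_i)$ be an infinite sequence of flips of $\Q$-factorial dlt pairs, with flipping contractions $Y_i\to Z'_i$.
\begin{enumerate}
\item For large $i$, the flipping locus contains no lc centre.
\item Suppose that the flipping loci are disjoint from all lc centres of dimension less than $d$. Let $S_i$ be the transforms of an lc centre of dimension $d$, with boundaries $\Gamma_{S_i}$ given by adjunction. Let $T_i$ be the normalization of the image of $S_i$ in $Z'_i$. Then, for large $i$, either the flipping locus is disjoint from $S_i$, or $S_i\to T_i\leftarrow S_{i+1}$ is a flip from $(S_i,\Gamma_{S_i})$ to $(S_{i+1},\Gamma_{S_{i+1}})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} and of the first part of Theorem \ref{allranks}]
Suppose that $X_i\to Z_i\leftarrow X_{i+1}$ is an infinite $(K_\F+\D)$-MMP. By Proposition \ref{descent}, each $(X_i,\F_i,\D_i)$ satisfies our hypotheses. By Lemma \ref{cycles}, the rank $\rho_{n-1}(X_i)$ is nonincreasing and drops whenever a divisor is contracted. So we may assume that all the steps are small. They are then flips of the lc pairs $(X_i,G_i+\D_i)$.\\

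\emph{Step 1: We lift the sequence to dlt models.}

Take a $\Q$-factorial dlt modification of $(X_0,G_0+\D_0)$ and run an MMP over $Z_0$ with ample scaling. It terminates by \cite[Theorem 4.1]{Bir}, since $X_1$ is the log canonical model over $Z_0$. It has at least one step, and its output is a dlt modification of $(X_1,G_1+\D_1)$. We repeat this over $Z_1,Z_2,\dots$ and discard finitely many steps. The result is an infinite sequence of flips of $\Q$-factorial dlt pairs.

Let $(Y,\Gamma)$ be a member of this sequence whose flip takes place over $Z_i$. It has two properties:
\begin{itemize}
\item its log discrepancies are at least those of $(X_i,G_i+\D_i)$;
\item every prime divisor on $Y$ that maps into the transform of $G$ on $Z_i$ is a component of $\lfloor\Gamma\rfloor$.
\end{itemize}

\emph{Step 2: We estimate log discrepancies on the strata.}

Let $S$ be an lc centre of $(Y,\Gamma)$ of codimension $j$, or let $S=Y$ and $j=0$. Let $D_1,\dots,D_j$ be the components of $\lfloor\Gamma\rfloor$ containing $S$. Let $Q\subseteq S$ be a connected projective set that maps to a point $z\in Z_i$ and meets no other component of $\lfloor\Gamma\rfloor$. We claim that every divisor $P$ over $S$ with centre in $Q$ satisfies
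\begin{equation}\label{stratum}
A_{S,\Gamma_S}(\ord_P)\geq q-j=\dim S-r.
\end{equation}

Take a chart $t$ near $z$ with $t(z)=0$, with divisor $\{t_1\cdots t_k=0\}$, and pull it back to $Y$. Near $Q$, the divisors of $t_1,\dots,t_k$ are supported on $D_1\cup\dots\cup D_j$. Each $D_b$ is normal and contains the connected set $Q$, so it is irreducible in a suitable neighbourhood of $Q$. The orders of $t_1,\dots,t_k$ along the $D_b$ thus form an integer matrix of rank $j'\leq j$.

After an invertible monomial change, we may replace $t_1,\dots,t_k$ by monomials $g_1,\dots,g_{j'},u_{j'+1},\dots,u_k$ such that the $u_a$ are units near $Q$. These units are constant on $Q$, as $Q$ is compact and connected. The functions $t_{k+1},\dots,t_q$ vanish on $Q$. So Lemma \ref{estimate}, applied on $X_i$, shows that every divisor over $Y$ with centre in $Q$ has log discrepancy at least $q-j'\geq q-j$.

If $S=Y$, this is \eqref{stratum}. Otherwise, choose a log resolution of $(Y,\Gamma)$ that is an isomorphism at the generic point of $S$ and such that $P$ is a divisor on the transform of $S$. The blow-up of $P$ gives a divisor over $Y$ with centre in $Q$ and log discrepancy $A_{S,\Gamma_S}(\ord_P)$. This proves the claim.\\

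\emph{Step 3: We conclude by induction on the dimension of the strata.}

We show that, for each $d<n$, the flipping loci of the dlt sequence are eventually disjoint from all lc centres of dimension at most $d$. For $d=0$, this is Lemma \ref{special}(1).

Assume it holds for $d-1$. Suppose that infinitely many flipping loci meet the transforms of an lc centre $S$ of dimension $d$. By Lemma \ref{special}(2), we obtain an infinite sequence of flips of the pairs $(S,\Gamma_S)$. Their flipping loci avoid the smaller lc centres, so they lie in the klt locus of $(S,\Gamma_S)$. Each flipping fibre is a set $Q$ as in Step 2. By \eqref{stratum}, this sequence contradicts Theorem \ref{pairs}.

Thus the flips of the dlt sequence eventually take place in the klt locus. Applying \eqref{stratum} with $S=Y$ and Theorem \ref{pairs} once more, we reach a contradiction.
\end{proof}

For smooth foliations, the estimate \eqref{stratum} can be improved by one.

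\begin{lemma}\label{plusone}
Let $\F$ be a smooth foliation of rank $r\geq1$ on a smooth projective variety $X_0$, and let $X_i\to Z_i\leftarrow X_{i+1}$ be the steps of a $K_\F$-MMP. Then every divisor $E$ whose centre on $Z_i$ is a closed point has log discrepancy $A_i(\ord_E)\geq q+1$ on $X_i$.
\end{lemma}

\begin{proof}
By Proposition \ref{descent}, the steps are $K_X$-negative. So $X_i$ is klt and $A_i\geq A_0$. Let $W$ be a common resolution of $X_0,\dots,X_i$ on which $E$ is a divisor, with morphisms $p:W\to X_0$ and $g:W\to Z_i$.

The pullbacks to $W$ of the charts of $X_0$, $X_i$ and $Z_i$ differ locally by biholomorphisms of $\C^q$. Hence a connected closed subvariety of $W$ on which they are locally constant is mapped by $p$ into a single leaf. This applies to $g^{-1}(z)$, where $z=g(E)$. Call the corresponding leaf $\mathcal L$.

On the smooth variety $X_0$, the integer $A_0(\ord_E)$ is at least $\codim p(E)\geq q$. It equals $q$ only if $\mathcal L=p(E)$ is compact and $E$ is the exceptional divisor of its blow-up. It remains to exclude this case.

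Let $t$ be a chart near $z$ with $t(z)=0$. Near each point of $g^{-1}(z)$, the set $\{t\circ g=0\}$ is mapped by $p$ into $\mathcal L$. Since $g$ is proper, the germ of $\{t=0\}$ at $z$ is contained in $g(p^{-1}\mathcal L)$. This germ has dimension at least $n-q=r$. So some irreducible component $P$ of $p^{-1}\mathcal L$ satisfies $\dim g(P)\geq r$.

The image $P_i\subset X_i$ of $P$ is tangent and has codimension at most $q$. By Theorem \ref{lsc}, there is a divisor $E'$ with centre $P_i$ and $A_i(\ord_{E'})\leq q$. The preimage of $P_i$ in $W$ is connected and contains $P$, and the charts are locally constant on it. So it maps into $\mathcal L$.

Thus the centre of $E'$ on $X_0$ lies in $\mathcal L$, and $A_0(\ord_{E'})\leq q$. As above, $E'$ is the exceptional divisor of the blow-up of $\mathcal L$, so $E'=E$. But the centre of $E'$ on $Z_i$ is $g(P)$, which is not a point. This is a contradiction.
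\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth} and of the second part of Theorem \ref{allranks}]
If the rank is zero, there are no tangent curves and hence no steps. Otherwise, as before, an infinite $K_\F$-MMP eventually consists of flips of the klt varieties $X_i$. By Lemma \ref{plusone}, they satisfy the hypothesis of Theorem \ref{pairs} with $r-1$ in place of $r$. This is a contradiction if $r\leq4$, or if $\mathrm{ACC}_{2r-5}$ holds.
\end{proof}

\end{document}
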